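\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Filt}{\mathrm{Filt}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\vol}{vol}

\title{Components of the Stack of Torsion-Free Sheaves\\ of Rank 2 on Projective Surfaces}
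\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the irreducible components of the stack of rank $2$ torsion-free sheaves on every birationally ruled surface, for all Chern classes. We do the same on every surface of nonnegative Kodaira dimension, for all but finitely many values of the discriminant. The answer is the inequality found by Walter for ruled surfaces without negative curves, corrected by $p_g$, together with a numerical connectedness condition on an adjoint class. We show that exceptional discriminants do occur, and that no criterion of this kind exists in rank $4$.
\end{abstract}

Let $S$ be a smooth complex projective surface with canonical class $K$, irregularity $q$ and geometric genus $p_g$. Fix $c_1\in\NS(S)=\Pic(S)/\Pic^0(S)$ and $c_2\in\mathbf Z$, and let $\TF=\TF_S(2,c_1,c_2)$ be the stack of torsion-free sheaves of rank $2$ with these Chern classes. The unstable sheaves fall into infinitely many strata according to the invariants of the destabilizing subsheaf. Listing the irreducible components of $\TF$ means deciding which of these strata are dense in a component.

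On $\PP^2$ this was done by Str\o mme \cite{St} for locally free sheaves. Walter \cite{W1} completed the case of $\PP^2$ and treated the geometrically ruled surfaces with no curve of negative self-intersection. Mizuno \cite{Mi}, using work of Yoshioka, treated K3 surfaces of Picard number one. None of these surfaces contains a negative curve, and Walter's list can be wrong when there is one. On the Hirzebruch surface $\mathbf F_1$, with negative section $\sigma$ and fiber $f$, the bundle $\cO\oplus\cO(4\sigma+3f)$ satisfies his inequalities. But it is not generic, because of the Koszul sequence
\[
0\to\cO\to\cO(\sigma)\oplus\cO(3\sigma+3f)\to\cO(4\sigma+3f)\to0 .
\]
We identify the missing condition and show that it also governs surfaces which are not ruled.

Put $\Delta=4c_2-c_1^2$. The expected dimension of $\TF$ at a sheaf $\cE$ is
\[
d_0=-\chi(\cE,\cE)+p_g=\Delta-4\chi(\cO_S)+p_g .
\]
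A \emph{type} is a triple $\tau=(D,n_1,n_2)$, where $D\in\NS(S)$ and $n_1,n_2$ are nonnegative integers with $n_1+n_2=c_2-D(c_1-D)$. Its \emph{stratum} $T_\tau\subset\TF$ is the set of sheaves which are extensions
\begin{equation}\label{ext}
0\to\cG_1\to\cE\to\cG_2\to0,\qquad \cG_i=\cI_{Z_i}\otimes\cL_i,
\end{equation}
where $\cL_1,\cL_2$ are line bundles of classes $c_1-D$ and $D$, and $Z_i$ is a finite subscheme of length $n_i$. We always write
\[
M=c_1-2D,\qquad A=M+K,\qquad
\eps(M)=\chi(\cO_S)+p_g+\tfrac14(A^2-K^2-\Delta).
\]
Since $n_1+n_2=\frac14(\Delta+M^2)$, Riemann--Roch gives $\eps(M)=\chi(\cO_S(A))+p_g-n_1-n_2$. Here $\cO_S(A)$ denotes a general line bundle of class $A$. We call $\tau$ \emph{admissible} if
\begin{itemize}
\item[(a)] $n_1+n_2\le\chi(\cO_S(A))+p_g$, that is, $\eps(M)\ge0$; and
\item[(b)] $(A-\Gamma)\Gamma\ge0$ for every effective divisor $\Gamma$ such that $A-2\Gamma$ is pseudo-effective.
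\end{itemize}
For $p_g=0$, condition (a) is Walter's inequality. Condition (b) is a variant of the classical notion of numerical $0$-connectedness of a divisor. It involves only finitely many classes $\Gamma$, and it holds automatically if $S$ has no negative curves (Lemma \ref{rigid}). So our first result contains \cite[Theorem 0.1]{W1}.

On a birationally ruled surface $\pi\colon S\to C$, a torsion-free sheaf $\cE$ is \emph{prioritary} \cite{W2} if $\Ext^2(\cE,\cE(-f_p))=0$ for every fiber $f_p$ of $\pi$.

\begin{theorem}\label{ruled}
Let $\pi\colon S\to C$ be any birationally ruled surface and $f$ the class of a fiber. Write $S$ as an iterated blow-up of a geometrically ruled surface over $C$, and let $E_1,\dots,E_k$ be the total transforms of the exceptional curves ($k\ge0$). For all $c_1$ and $c_2$, the following is a complete list, without repetitions, of the irreducible components of $\TF$.

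\emph{(i)} One component of dimension $d_0$ with prioritary general member. It exists if and only if $c_1f$ is odd or $\Delta\ge\#\{i\mid c_1E_i\text{ is odd}\}$.

\emph{(ii)} The closure $\overline{T}_\tau$, for each admissible type with $Mf\ge2$. It has dimension $d_0+\eps(M)$ and generic embedding codimension $n_2+h^1(\cO_S(A))$. Its general member fails to be locally free exactly along $Z_1$.
\end{theorem}

On the geometrically ruled surfaces not covered by \cite{W1}, condition (b) amounts to one linear inequality.

\begin{theorem}\label{negative}
Let $S$ be geometrically ruled over a curve of genus $g$, with a section $\sigma$ such that $\sigma^2=-e<0$. Let $\tau$ be a type with $M=x\sigma+yf$ and $x\ge2$. Then $\overline T_\tau$ is an irreducible component of $\TF$ if and only if
\[
n_1+n_2\le(x-1)\left(y+g-1-\tfrac12ex\right)\qquad\text{and}\qquad M\sigma\ge2(1-g-e).
\]
Its generic embedding codimension is then $n_2+\sum_{j=1}^{x-1}\max\{0,\,1-g-M\sigma-je\}$. In particular it is generically reduced if and only if $n_2=0$ and $M\sigma\ge1-g-e$.
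\end{theorem}

Every surface of negative Kodaira dimension is birationally ruled or is $\PP^2$. On the remaining surfaces we use a polarization $H$ in place of the ruling, and stability means slope stability with respect to $H$. The volume $\vol(K)$ is $K^2$ of the minimal model if $S$ is of general type, and is $0$ otherwise.

\begin{theorem}\label{general}
Let $S$ have nonnegative Kodaira dimension and let $H$ be ample.

\emph{(i)} For all but finitely many values of $\Delta$, the irreducible components of $\TF$ are the $\overline T_\tau$ for the admissible types with $MH>0$, together with, when $\Delta>0$, one component of dimension $d_0$ with stable general member. No value $\Delta<-\vol(K)$ is exceptional.

\emph{(ii)} There is a constant $a=a(S,H)$ such that, for all $c_1,c_2$ and every type with $MH>0$ and $A^2\ge a$, the set $\overline T_\tau$ is a component if and only if $\tau$ is admissible.

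\emph{(iii)} Suppose $S$ is of general type, and fix any $c_1,c_2$. Then $\tau\mapsto\overline T_\tau$ is a bijection from the admissible types with $MH>0$ to the components of $\TF$, after finitely many elements are removed from each side.

\emph{(iv)} Suppose $S$ is a K3 or abelian surface of any Picard number, and fix any $c_1,c_2$. Then the components whose general member is not semistable are exactly the $\overline T_\tau$ for the admissible types with $MH>0$.

In \emph{(i)}, \emph{(ii)} and \emph{(iv)} the components $\overline T_\tau$ are distinct and have dimension $d_0+\eps(M)$.
\end{theorem}

The assertion in (i) about the stable component is due to Gieseker--Li \cite{GL} and O'Grady \cite{OG}.

One would like to remove the exceptional discriminants altogether, and to allow any rank. Neither is possible with a criterion of this form. On suitable Enriques surfaces, a single stack with $\Delta=2$ has infinitely many admissible types which do not give components (Proposition \ref{enriques}). So even (iii) fails for arbitrary surfaces. In rank $4$, a stratum can give a component on one ruled surface and not on another with the same intersection form, canonical class and effective classes (Proposition \ref{rankfour}). We do not obtain a full classification for the exceptional discriminants or in rank greater than $2$.

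To prove that an admissible type gives a component we adapt Walter's specialization argument \cite[Lemma 4.1]{W1}. For the converse one has to produce deformations, and these may be obstructed. We avoid computing obstructions by means of the next estimate. In it $\Coh_S$ is the stack of coherent sheaves, and we label points of the Quot scheme by subsheaves.

\begin{proposition}\label{tool}
Let $\cF\subset\cE$ be coherent sheaves on $S$ such that $\cF$ and $\cE/\cF$ have positive rank. Then
\[
\dim_{[\cE]}\Coh_S+\dim_{[\cF]}\Quot(\cE)\ \ge\ -\chi(\cE,\cE)+\chi(\cF,\cE/\cF)+2p_g .
\]
\end{proposition}

This is an expected-dimension bound for filtered sheaves of the kind introduced by Dr\'ezet and Le Potier \cite{DLP}. The new point is to apply it to the \emph{unsaturated} subsheaf $\cG_1(-\Gamma)$, where $\Gamma$ is a divisor of least degree violating (b). Such a divisor cannot move, so the Quot scheme contributes nothing.

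Section 1 collects the dimension counts that we need. Section 2 proves Proposition \ref{tool} and constructs the isolated subsheaves. Section 3 deals with the prioritary and stable components, and Section 4 with the others. Section 5 contains the two counterexamples, and the theorems are deduced in Section 6.

\section{Stacks of Extensions}

All our stacks are locally of finite type over $\mathbf C$. The dimension at a point is the largest dimension of a component through it, and a proper closed subset of an irreducible stack has smaller dimension. We count $0$ as an effective divisor.

If $\cF$ is a coherent sheaf of positive rank, then
\begin{equation}\label{bounds}
-\chi(\cF,\cF)+p_g\ \le\ \dim_{[\cF]}\Coh_S\ \le\ -\chi(\cF,\cF)+\dim\Ext^2(\cF,\cF).
\end{equation}
The upper bound is $\dim\Ext^1(\cF,\cF)-\dim\Hom(\cF,\cF)$, and its difference from the middle term is the embedding codimension. The lower bound holds because the obstructions to deforming $\cF$ lie in the kernel of the trace $\Ext^2(\cF,\cF)\to H^2(\cO_S)$, which is surjective. This is the theorem of Mukai and Artamkin; see \cite[\S1]{IM} for the statement for arbitrary coherent sheaves. In particular every component of $\TF$ has dimension at least $d_0$.

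Let $\Filt$ be the stack of exact sequences $0\to\cF\to\cE\to\cQ\to0$ of coherent sheaves on $S$. Let $\rho\colon\Filt\to\Coh_S\times\Coh_S$ send a sequence to $(\cF,\cQ)$.

\begin{lemma}\label{filt}
The dimension of $\Filt$ at any point over $(\cF,\cQ)$ is at least
\[
\dim_{[\cF]}\Coh_S+\dim_{[\cQ]}\Coh_S-\chi(\cQ,\cF).
\]
The fiber of $\rho$ over $(\cF,\cQ)$ is irreducible of dimension $-\chi(\cQ,\cF)+\dim\Ext^2(\cQ,\cF)$. The map $\rho$ is smooth over the open set where $\Ext^2(\cQ,\cF)=0$.
\end{lemma}

\begin{proof}
On a small affine chart $B$ of $\Coh_S\times\Coh_S$, the relative $R\Hom(\cQ,\cF)$ is represented by a complex of vector bundles $V^0\to V^1\to V^2$, of ranks $v_0,v_1,v_2$ say. The pullback of $\Filt$ to $B$ is $[N/V^0]$, where $N$ is the kernel of $V^1\to V^2$, viewed as a subscheme of the total space of $V^1$ \cite[Proposition 2.3.4]{KV}. This subscheme is cut out by $v_2$ equations, and $v_1-v_2-v_0=-\chi(\cQ,\cF)$. This gives the bound. The fibers of $N\to B$ are vector spaces, and $N$ is a vector bundle where $V^1\to V^2$ is onto. This gives the other assertions.
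\end{proof}

Let $\cE$ belong to $\TF$, and let $\cF\subset\cE$ be a subsheaf of rank one, saturated or not. Put $M'=c_1(\cF)-c_1(\cE/\cF)$. Then $c_2(\cF)+c_2(\cE/\cF)=\frac14(\Delta+M'^2)$, so Riemann--Roch gives
\begin{equation}\label{RR}
\chi(\cF,\cE/\cF)+p_g=\chi(\cO_S(-M'))-\tfrac14(\Delta+M'^2)+p_g=\eps(M').
\end{equation}
The definition of $\eps$ also gives, for every class $\Gamma$,
\begin{equation}\label{shift}
\eps(M-2\Gamma)=\eps(M)-(A-\Gamma)\Gamma .
\end{equation}

From now on we fix a nef class $P$, namely $P=f$ in the birationally ruled case and $P=H$ otherwise. We call a type \emph{steep} if $MP>0$ and $K-M$ is not pseudo-effective. In the ruled case $Kf=-2$, so every type with $Mf\ge2$ is steep.

\begin{lemma}\label{strata}
\emph{(i)} If $h^0(\cL)\le\gamma$ for all line bundles $\cL$ of class $K-M$, then $\dim\overline T_\tau\le d_0+\eps(M)+\gamma$.

\emph{(ii)} If $\tau$ is steep, then $\overline T_\tau$ is irreducible of dimension $d_0+\eps(M)$, and its general member fails to be locally free exactly along $Z_1$. Distinct steep types have disjoint strata, hence distinct closures.
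\end{lemma}

\begin{proof}
The sheaves $\cG_i$ form a smooth irreducible stack of dimension $q+2n_i-1=-\chi(\cG_i,\cG_i)+p_g$. Let $X_\tau\subset\Filt$ be the stack of sequences (\ref{ext}). It is of finite type, so its image $T_\tau$ is constructible. By (\ref{RR}),
\[
-\chi(\cG_1,\cG_1)-\chi(\cG_2,\cG_2)+2p_g-\chi(\cG_2,\cG_1)=d_0+\eps(M).
\]
The space $\Ext^2(\cG_2,\cG_1)$ is dual to $\Hom(\cG_1,\cG_2\otimes\omega_S)\subset H^0(\cL_1^{-1}\otimes\cL_2\otimes\omega_S)$. So (i) follows from Lemma \ref{filt}.

If $\tau$ is steep this space vanishes, so $X_\tau$ is irreducible of dimension $d_0+\eps(M)$. A rank one subsheaf of $\cE$ of $P$-degree greater than $\frac12c_1P$ maps to zero in $\cG_2$. Thus $\cG_1$ is the only saturated subsheaf of this kind. Hence the steep strata are disjoint, and $X_\tau\to\TF$ is injective and preserves automorphism groups. This gives the dimension.

Finally take $Z_1$ and $Z_2$ reduced and disjoint. Then $H^2(\mathcal Hom(\cG_2,\cG_1))=H^2(\cL_1\otimes\cL_2^{-1})=0$, so $\Ext^1(\cG_2,\cG_1)$ surjects onto $H^0(\mathcal Ext^1(\cG_2,\cG_1))$. A general extension is therefore locally free along $Z_2$. Away from $Z_2$ the sequence splits locally.
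\end{proof}

We say that $\tau$ \emph{dominates} a component $Y$ if $T_\tau\cap Y$ is dense in $Y$. There are only countably many types. So if a nonempty open subset of $Y$ is covered by the strata of some collection of types, one of these types dominates $Y$. If a steep type $\tau$ dominates $Y$, then $Y=\overline T_\tau$.

\section{When is a Subsheaf Isolated?}

We first prove the estimate, and then find subsheaves for which its Quot term is zero.

\begin{proof}[Proof of Proposition \ref{tool}]
Put $\cQ=\cE/\cF$. By Lemma \ref{filt} and (\ref{bounds}), the dimension of $\Filt$ at $\cF\subset\cE$ is at least
\[
-\chi(\cF,\cF)-\chi(\cQ,\cQ)-\chi(\cQ,\cF)+2p_g=-\chi(\cE,\cE)+\chi(\cF,\cQ)+2p_g .
\]
The morphism $\Filt\to\Coh_S$ which remembers only the middle term is representable, with fiber $\Quot(\cE)$ over $[\cE]$. So the same dimension is at most $\dim_{[\cE]}\Coh_S+\dim_{[\cF]}\Quot(\cE)$.
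\end{proof}

Call an effective divisor \emph{rigid} if it is an isolated point of the Hilbert scheme of $S$. The point need not be reduced.

\begin{lemma}\label{isolated}
Let $\cE$ be an extension \emph{(\ref{ext})}. Let $\Gamma$ be a rigid divisor disjoint from $Z_1$ such that $\Gamma-M$ is not the class of an effective divisor. Then $\cF=\cG_1(-\Gamma)$ is an isolated point of $\Quot(\cE)$.
\end{lemma}

\begin{proof}
It is enough to show that a family $\cF_B\subset\cE\boxtimes\cO_B$ with flat quotient, over a smooth connected curve $B$, is constant if one of its members $\cF_t$ is $\cF$.

Every $\cF_t$ has rank one and first Chern class $c_1-D-\Gamma$. A nonzero map $\cF_t\to\cG_2$ would make $\Gamma-M$ effective. So $\cF_t\subset\cG_1$ for all $t$, and since $\cG_2\boxtimes\cO_B$ is torsion-free we get $\cF_B\subset\cL_1\boxtimes\cO_B$. Let $\Gamma_B$ be the divisorial part of the subscheme of $S\times B$ defined by this inclusion. By flatness $\cF_B$ is invertible outside finitely many points of each fiber. Hence $\Gamma_B$ is a flat family of divisors $\Gamma_t$ with $\cF_t^{\vee\vee}=\cL_1(-\Gamma_t)$.

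Rigidity forces $\Gamma_t=\Gamma$ for all $t$. Therefore $\cF_t\subset\cG_1\cap\cL_1(-\Gamma)=\cF$. The two sheaves have the same Hilbert polynomial, so they are equal.
\end{proof}

\begin{lemma}\label{rigid}
If condition \emph{(b)} fails, then it fails for a rigid divisor $\Gamma$ all of whose components have negative self-intersection.
\end{lemma}

\begin{proof}
Among the divisors violating (b), choose $\Gamma$ of least degree with respect to some ample class. Let $\Gamma'$ be any effective divisor numerically equivalent to $\Gamma$. Suppose that $\Gamma'$ has an irreducible component $R$ with $R^2\ge0$. Then $R$ is nef, so $(A-2\Gamma)R\ge0$. The divisor $\Gamma''=\Gamma'-R$ is effective, the class $A-2\Gamma''$ is pseudo-effective, and
\[
(A-\Gamma'')\Gamma''=(A-\Gamma)\Gamma-(A-2\Gamma)R-R^2<0 .
\]
This contradicts minimality. So every such $\Gamma'$, including $\Gamma$, is a sum of negative curves. A negative curve is determined by its numerical class, so there are only countably many $\Gamma'$. Thus $\Gamma$ lies in no nonconstant family.
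\end{proof}

\section{Prioritary and Stable Components}

The irreducibility statements in this section are known. We put them in the form we need and settle the existence question on blown-up ruled surfaces.

\begin{proposition}\label{prior}
Let $S$ be as in Theorem \ref{ruled}, and let $U\subset\TF$ be the open substack of prioritary sheaves.

\emph{(i)} Every sheaf outside $U$ lies in a stratum with $Mf\ge2$.

\emph{(ii)} A stratum with $Mf\ge2$ and $\eps(M)\ge0$ does not meet $U$.

\emph{(iii)} $U$ is nonempty if and only if $c_1f$ is odd or $\Delta\ge\#\{i\mid c_1E_i\text{ is odd}\}$. It is then smooth and irreducible of dimension $d_0$.
\end{proposition}

\begin{proof}
(i) Let $\cE$ restrict to $\cO(u)\oplus\cO(v)$ on the generic fiber, with $u\ge v$. Extending $\cO(u)$ to a saturated subsheaf of $\cE$ puts $\cE$ in a stratum with $Mf=u-v$. If $u-v\le1$, every map $\cE\to\cE\otimes\omega_S(f_p)$ vanishes on the generic fiber. In that case $\cE$ is prioritary by Serre duality.

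(ii) Put $\cA=\cL_1\otimes\cL_2^{-1}\otimes\omega_S$. We have $H^2(\cA(f_p))=0$ and
\[
\chi(\cA(f_p))=\chi(\cA)+Mf-1>n_1 .
\]
So $\cI_{Z_1}\otimes\cA(f_p)$ has a nonzero section. It gives a nonzero map $\cG_2\to\cG_1\otimes\omega_S(f_p)$, hence a nonzero map $\cE\to\cE\otimes\omega_S(f_p)$.

(iii) Smoothness and irreducibility hold on every birationally ruled surface by \cite[Proposition 2]{W2}. The dimension follows from (\ref{bounds}), since $\Ext^2(\cE,\cE)=0$ on $U$.

We claim that $U\ne\emptyset$ if and only if there is a type with $Mf\in\{0,1\}$. For such a type, $\cG_1\oplus\cG_2$ is prioritary by the proof of (i). If $U\neq\emptyset$ and there is no such type, then $\overline U$ is dominated by a type with $Mf\ge2$. Comparing dimensions gives $\eps(M)=0$, which contradicts (ii).

It remains to decide when there is a class $M\in c_1+2\NS(S)$ with $Mf\in\{0,1\}$ and $\Delta+M^2\ge0$. If $c_1f$ is odd, take any $M\in c_1+2\NS(S)$ with $Mf=1$ and add a large multiple of $2f$. If $c_1f$ is even, the classes with $Mf=0$ are $yf+\sum m_iE_i$, with $y$ of prescribed parity and $m_i\equiv c_1E_i\pmod 2$. The least value of $-M^2=\sum m_i^2$ is the number of odd $c_1E_i$.
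\end{proof}

\begin{proposition}[Gieseker--Li, O'Grady]\label{stable}
Let $H$ be ample, and let $U\subset\TF$ be the open substack of stable sheaves. There are constants $\Delta_0>0$ and $\beta\ge0$, depending only on $(S,H)$, with the following properties. The stack $U$ is empty if $\Delta<0$. It is nonempty and irreducible of dimension $d_0$ if $\Delta\ge\Delta_0$. In all cases $\dim U\le d_0+\beta$.
\end{proposition}

\begin{proof}
The first assertion is Bogomolov's inequality. For a fixed determinant and large $\Delta$, the moduli space of stable sheaves is nonempty and irreducible of dimension $\Delta-3\chi(\cO_S)$; see \cite{GL}, \cite{OG} and \cite[Chapters 5 and 9]{HL}. Twisting by $\Pic^0(S)$ permutes the determinants of class $c_1$ transitively. So $U$ is irreducible of dimension $\Delta-3\chi(\cO_S)+q-1=d_0$. Only the class of $c_1$ in the finite group $\NS(S)/2\NS(S)$ matters, so one $\Delta_0$ serves for all $c_1$. Up to twist there are finitely many stacks $U$ with $0\le\Delta<\Delta_0$. Each is of finite type, which gives $\beta$.
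\end{proof}

\section{Unstable Components}

The first two lemmas are the two directions of the criterion. Both hold on an arbitrary surface.

\begin{lemma}\label{necessary}
Suppose that $\tau$ is steep and $\overline T_\tau$ is a component of $\TF$. Then

\emph{(i)} $(A-\Gamma)\Gamma\ge0$ for every rigid divisor $\Gamma$ such that $\Gamma-M$ is not an effective class;

\emph{(ii)} $\tau$ is admissible.
\end{lemma}

\begin{proof}
(i) Choose $\cE\in T_\tau$ which lies on no other component and has $Z_1\cap\Gamma=\emptyset$. By Lemma \ref{isolated}, the subsheaf $\cF=\cG_1(-\Gamma)$ is isolated in $\Quot(\cE)$. It satisfies $c_1(\cF)-c_1(\cE/\cF)=M-2\Gamma$. Lemma \ref{strata}, Proposition \ref{tool} and (\ref{RR}) give
\[
d_0+\eps(M)=\dim_{[\cE]}\Coh_S\ge d_0+\eps(M-2\Gamma).
\]
Now use (\ref{shift}).

(ii) Condition (a) holds because every component has dimension at least $d_0$. Suppose (b) fails, and let $\Gamma$ be the divisor given by Lemma \ref{rigid}. By (i), the class $\Gamma-M$ must be effective. Then
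\[
K-M=(A-2\Gamma)+2(\Gamma-M)
\]
is pseudo-effective, contrary to steepness.
\end{proof}

We write $D',M',A'$ for the classes attached to a second type $\tau'$.

\begin{lemma}\label{sufficient}
Let $\tau$ be steep and admissible. Suppose that each component $Y$ with $\dim Y>d_0+\eps(M)$ is dominated by a type $\tau'$ such that
\begin{equation}\label{hyp}
M'P\ge0,\qquad \dim Y\le d_0+\eps(M'),\qquad A'\text{ is pseudo-effective.}
\end{equation}
Then $\overline T_\tau$ is a component of $\TF$.
\end{lemma}

\begin{proof}
Otherwise $\overline T_\tau$ lies in a component $Y$ of larger dimension. Take $\tau'$ as in the statement. Then $\eps(M')>\eps(M)$ and $T_\tau\subset\overline T_{\tau'}$.

Relative Quot schemes are proper, so any $\cE\in T_\tau$ contains a rank one subsheaf $\cF$ with $c_1(\cF)=c_1-D'$. The $P$-degree of $\cF$ exceeds that of $\cG_2$ by $\frac12(M+M')P>0$. So $\cF\subset\cG_1$, and $D'-D$ is the class of an effective divisor $\Gamma$. Thus $M'=M-2\Gamma$, and $A-2\Gamma=A'$ is pseudo-effective. By (b) and (\ref{shift}) we get $\eps(M')\le\eps(M)$, a contradiction.
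\end{proof}

Next we compute embedding codimensions. The first formula below extends the one in \cite[Lemma 4.3]{W1}.

\begin{lemma}\label{embedding}
Let $S$ be birationally ruled, and let $\overline T_\tau$ be a component with $x=Mf\ge2$. Its generic embedding codimension is $n_2+h^1(\cO_S(A))$. If $S$ is as in Theorem \ref{negative}, then
\[
h^1(\cO_S(A))=\sum_{j=1}^{x-1}\max\{0,\,1-g-M\sigma-je\}.
\]
\end{lemma}

\begin{proof}
Let $\cE\in T_\tau$ be general, and put $\cA=\cL_1\otimes\cL_2^{-1}\otimes\omega_S$. Restriction to the generic fiber shows that every map $\cE\to\cE\otimes\omega_S$ kills $\cG_1$ and has image in $\cG_1\otimes\omega_S$. Hence $\dim\Ext^2(\cE,\cE)=h^0(\cI_{Z_1}\otimes\cA)$. We have $h^2(\cA)=0$, so $h^0(\cA)\ge\chi(\cA)\ge n_1$ by (a). As $Z_1$ is general, $h^0(\cI_{Z_1}\otimes\cA)=h^0(\cA)-n_1$. The embedding codimension is therefore
\[
h^0(\cA)-n_1-\eps(M)=n_2+h^1(\cA).
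\]

For the second formula use the sequences
\[
0\to\cA(-j\sigma)\to\cA(-(j-1)\sigma)\to\cR_j\to0\qquad(1\le j\le x-1).
\]
The sheaf $\cA(-(x-1)\sigma)$ has degree $-1$ on the fibers, so it has no cohomology. Since $K\sigma=2g-2+e$, each $\cR_j$ is a general line bundle on $\sigma$ of degree $M\sigma+2g-2+je$. If $H^0(\cR_j)\neq0$, then $H^1(\cR_i)=0$ for all $i>j$, and so $H^1(\cA(-j\sigma))=0$. Thus all connecting maps vanish, and $h^1(\cA)=\sum h^1(\cR_j)=\sum\max\{0,g-1-\deg\cR_j\}$.
\end{proof}

When the canonical bundle is trivial, the strictly semistable sheaves can be controlled as well.

\begin{lemma}\label{trivialK}
If $S$ is a K3 or abelian surface and $MH\ge0$, then $\dim\overline T_\tau\le d_0+\eps(M)$.
\end{lemma}

\begin{proof}
The space $\Ext^2(\cG_2,\cG_1)$ is dual to $\Hom(\cG_1,\cG_2)$. It vanishes unless $\cL_1\cong\cL_2$ and $Z_2\subset Z_1$, and then it has dimension one. If this happens only on a proper closed subset of the irreducible stack of pairs $(\cG_1,\cG_2)$, then $\dim X_\tau\le d_0+\eps(M)$ by Lemma \ref{filt}.

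Otherwise $q=0$, $M=0$ and $n_2=0$, and $\dim X_\tau=d_0+\eps(M)+1$. After a twist, every $\cE\in T_\tau$ is an extension of $\cO_S$ by $\cI_{Z_1}$. Since $H^1(\cO_S)=0$, pushing out along $\cI_{Z_1}\subset\cO_S$ embeds $\cE$ in $\cO_S^{\oplus2}$. One linear projection $\cO_S^{\oplus2}\to\cO_S$ is surjective on $\cE$. Hence a general one is, because $S$ is proper. The kernels of these surjections give infinitely many points of $X_\tau$ over $[\cE]$. So $\dim\overline T_\tau\le\dim X_\tau-1$.
\end{proof}

\section{Two Counterexamples}

The first example shows that the exceptions in Theorem \ref{general} cannot be removed.

\begin{proposition}\label{enriques}
Let $S$ be an Enriques surface and $R\subset S$ a smooth rational curve. A type with $M=R+K$ and $n_1=n_2=0$ is steep and admissible, but $\overline T_\tau$ is not a component. If $S$ contains infinitely many smooth rational curves, as a general nodal Enriques surface does \emph{(see \cite{CD})}, then infinitely many such types occur in one stack $\TF$ with $\Delta=2$.
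\end{proposition}

\begin{proof}
The type is steep because $K$ is numerically trivial. We have $\Delta=-M^2=2$, $A=R$ and $\eps(M)=\chi(\cO_S(R))=0$. The class $R$ spans an extremal ray of the pseudo-effective cone. So if $\Gamma\ne0$ is effective and $R-2\Gamma$ is pseudo-effective, then $\Gamma$ is numerically a positive multiple of $R$. It then contains $R$, so $(R-2\Gamma)H<0$, which is absurd. Thus $\tau$ is admissible.

The space $\Ext^1(\cL_2,\cL_1)$ is dual to $H^1(\cO_S(-R))=0$, so $T_\tau$ is the single point $\cL_1\oplus\cL_2$. The space $\Ext^1(\cL_1,\cL_2)$ is dual to $H^1(\cO_S(R))$, which has dimension one. The nonsplit extension $0\to\cL_2\to\cE'\to\cL_1\to0$ specializes to $\cL_1\oplus\cL_2$. It is not in $\overline T_\tau$, since $\Hom(\cL_1,\cE')=0$. So $\overline T_\tau$ is not a component.

For the last assertion, choose infinitely many curves $R$ with the same class in the finite group $\NS(S)/2\NS(S)$. Take $c_1=R_0+K$ for one of them, and $c_2=0$.
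\end{proof}

For the second example let $C$ be an elliptic curve and $\eta\in\Pic^0(C)$, and consider $\pi\colon S_\eta=\PP(\cO_C\oplus\eta)\to C$. Let $\sigma$ be the class of a section with $\sigma^2=0$. For every $\eta$ we have $\NS(S_\eta)=\mathbf Z\sigma\oplus\mathbf Zf$ and $K=-2\sigma$. The effective classes are the nonnegative combinations of $\sigma$ and $f$, and there are no negative curves. Let $T_\eta$ be the set of rank $4$ sheaves which are extensions
\[
0\to\cG_1=\cI_p\otimes\cL\to\cE\to\cG_2=\pi^*\cW^\vee\to0,
\]
where $p\in S_\eta$, the line bundle $\cL$ has class $5\sigma$, and $\cW$ is a stable bundle on $C$ of rank $3$ and degree $1$. This sequence is the relative Harder--Narasimhan filtration of $\cE$, and its numerical invariants do not depend on $\eta$.

\begin{proposition}\label{rankfour}
The set $\overline T_\eta$ is an irreducible component of the stack of torsion-free sheaves on $S_\eta$ if $\eta$ has order at least $4$ (possibly infinite), but not if $\eta$ is trivial.
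\end{proposition}

\begin{proof}
Each $\cG_i$ varies in an irreducible open substack of $\Coh_{S_\eta}$ of dimension $-\chi(\cG_i,\cG_i)$. Restriction to the generic fiber gives
\[
\Ext^2(\cG_2,\cG_1)=0,\qquad\Hom(\cG_1,\cG_2)=0,\qquad\Ext^2(\cE,\cE)\cong\Ext^2(\cG_1,\cG_2).
\]
As in Lemma \ref{strata}, it follows that $\overline T_\eta$ is irreducible of dimension $-\chi(\cE,\cE)+\chi(\cG_1,\cG_2)$.

Suppose $\eta$ has order at least $4$, and take $p$ off the two sections of self-intersection $0$. Write $\pi_*(\cL\otimes\omega_{S_\eta})=\bigoplus_{j=0}^3\lambda_j$. The $\lambda_j$ are pairwise nonisomorphic line bundles of degree $0$, and each $\pi^*\lambda_j\to\cL\otimes\omega_{S_\eta}$ is nonzero at $p$. Each $\cW\otimes\lambda_j$ has $h^0=1$ and $h^1=0$.

We claim that the four resulting sections generate $\cL\otimes\omega_{S_\eta}\otimes\pi^*\cW$ at $p$. If not, some subsheaf $\cW'\subset\cW$ of colength one receives nonzero maps from all four $\lambda_j^{-1}$. But $\cW'$ is semistable of degree $0$, because $\cW$ is stable. It has at most three Jordan--H\"older factors, so this is impossible.

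Hence $H^1(\cI_p\otimes\cL\otimes\omega_{S_\eta}\otimes\pi^*\cW)=0$, and by duality $\Ext^1(\cG_1,\cG_2)=0$. So $\dim\Ext^2(\cE,\cE)=\chi(\cG_1,\cG_2)$. The upper bound in (\ref{bounds}) now shows that $\overline T_\eta$ is a component.

Suppose instead that $S_\eta=C\times\PP^1$. Let $\Gamma$ be the fiber of the second projection through $p$, and put $\cF=\cL(-\Gamma)\subset\cG_1$. A deformation of $\cF$ inside $\cE$ maps to zero in $\cG_2$ and has $c_2=0$. It is therefore $\cL(-\Gamma')$ for an effective divisor $\Gamma'$ of class $\sigma$ through $p$. This forces $\Gamma'=\Gamma$, so $\cF$ is isolated in $\Quot(\cE)$.

The quotient $\cR=\cG_1/\cF$ is a line bundle of degree $-1$ on $\Gamma\cong C$. Thus $\chi(\cF,\cR)=-1$, and $\chi(\cR,\cG_2)=\deg(\cW\otimes\cR)=-2$ by Serre duality. So
\[
\chi(\cF,\cE/\cF)=\chi(\cF,\cR)+\chi(\cG_1,\cG_2)-\chi(\cR,\cG_2)=\chi(\cG_1,\cG_2)+1 .
\]
By Proposition \ref{tool}, the stack has dimension greater than $\dim\overline T_\eta$ at every point of $T_\eta$. So $\overline T_\eta$ is not a component.
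\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{ruled}]
Proposition \ref{prior}(iii) describes the component containing the prioritary sheaves. By Proposition \ref{prior}(i), any other component is dominated by a type $\tau$ with $Mf\ge2$. This type is steep, so the component is $\overline T_\tau$, and $\tau$ is admissible by Lemma \ref{necessary}.

Conversely, let $\tau$ be admissible with $Mf\ge2$. A component of dimension greater than $d_0+\eps(M)$ is not the prioritary one. So it is some $\overline T_{\tau'}$ with $M'f\ge2$, of dimension $d_0+\eps(M')$, and $\eps(M')>0$. Then $\chi(\cO_S(A'))>0$ and $h^2(\cO_S(A'))=0$, so $A'$ is effective. Thus (\ref{hyp}) holds, and $\overline T_\tau$ is a component by Lemma \ref{sufficient}.

The list has no repetitions by Proposition \ref{prior}(ii) and Lemma \ref{strata}. The remaining assertions are in Lemmas \ref{strata} and \ref{embedding}.
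\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
The first inequality is (a), by Riemann--Roch. The second is equivalent to $A\sigma\ge-e$. Suppose both hold. Then $(A-m\sigma)m\sigma=m(A\sigma+me)\ge0$ for all $m\ge1$. Since $\sigma$ is the only negative curve, Lemma \ref{rigid} gives (b). So $\overline T_\tau$ is a component by Theorem \ref{ruled}.

Conversely, suppose $\overline T_\tau$ is a component. Then (a) holds. The divisor $\sigma$ is rigid and $(\sigma-M)f<0$, so Lemma \ref{necessary}(i) gives $A\sigma\ge-e$. The last assertions follow from Lemma \ref{embedding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Here $K$ is pseudo-effective, so $KH\ge0$. A sheaf which is not stable lies in a stratum with $MH\ge0$. Effective divisors of degree at most $KH$ form a bounded family. So there is a constant $\gamma\ge0$ such that $h^0(\cL)\le\gamma$ for every line bundle $\cL$ of degree at most $KH$. Lemma \ref{strata}(i) now shows that a component $Y$ containing no stable sheaf is dominated by a type $\tau'$ with
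\begin{equation}\label{rough}
M'H\ge0,\qquad d_0\le\dim Y\le d_0+\eps(M')+\gamma .
\end{equation}
Put $a_1=4(KH)^2/H^2$. If $MH\ge0$ and $A^2>a_1$, then $AH>2KH$ by the Hodge index theorem, that is, $MH>KH$. Therefore
\begin{equation}\label{large}
MH\ge0\ \text{ and }\ A^2>a_1\quad\Longrightarrow\quad\tau\text{ is steep and }A\text{ is big.}
\end{equation}

We begin with (ii). Take $\Delta_0$ and $\beta$ from Proposition \ref{stable}, and choose $a$ such that
\[
a>a_1+4\gamma,\qquad \chi(\cO_S)+p_g+\tfrac14(a-K^2-\Delta_0)\ge\beta .
\]
Let $MH>0$ and $A^2\ge a$. Then $\tau$ is steep, so admissibility is necessary by Lemma \ref{necessary}. Suppose $\tau$ is admissible, and let $Y$ be a component with $\dim Y>d_0+\eps(M)$. Then $Y$ contains no stable sheaf. For $\Delta\ge\Delta_0$ this is because $\eps(M)\ge0$, and for $\Delta<\Delta_0$ it is because $\eps(M)\ge\beta$. Take $\tau'$ as in (\ref{rough}). Then
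\[
A'^2=A^2+4\bigl(\eps(M')-\eps(M)\bigr)>a-4\gamma>a_1 .
\]
By (\ref{large}), $\tau'$ is steep and $A'$ is big. So (\ref{hyp}) holds, and Lemma \ref{sufficient} applies.

(i) Suppose $\Delta\ge\Delta_0$ is so large that $\eps(M)\ge-\gamma$ implies $A^2\ge a$. Then (ii) applies to every admissible type with $MH>0$. By (\ref{rough}) and (\ref{large}), every component without stable sheaves is $\overline T_\tau$ for a type to which (ii) applies. Together with Proposition \ref{stable}, this gives the list.

Suppose next that $\Delta<-\vol(K)$. There are no stable sheaves. Every type with $MH\ge0$ has $M^2\ge-\Delta>\vol(K)\geq0$. So $MH>0$, the class $M$ is big, and $\vol(M)\ge M^2$ by Riemann--Roch. The volume is continuous and does not decrease when an effective class is added \cite[\S2.2]{La}. If $K-M$ were pseudo-effective we would get $\vol(K)\ge\vol(M)$, which is false. Hence every such type is steep, and its class $A=M+K$ is big. Lemmas \ref{necessary} and \ref{sufficient} give the list.

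(iii) Only finitely many components contain stable sheaves. By the Hodge index theorem, there are only finitely many types for which $MH$ lies in a given bounded interval and $\eps(M)\ge-\gamma$. We may therefore discard the types with $0\le MH\le KH$ and the components which they dominate. The remaining types with $MH>0$ are steep, and those which give components are admissible. By (ii), it suffices to bound $AH$ for the admissible types with $A^2<a$.

The inequality $M^2\ge-\Delta$ gives $2AK\le a+K^2+\Delta$. Condition (a) bounds $A^2$ from below. Since $K$ is big, we can write $mK=H+B$ with $m>0$ and $B$ effective. We may assume $AH>2BH$. If
\[
AB<B^2+\min\{0,\tfrac14A^2\},
\]
then $(A-2B)^2>0$, so $A-2B$ is big, while $(A-B)B<0$. This contradicts (b). So $AB$ is bounded below, and $AH=mAK-AB$ is bounded above.

(iv) Every type with $MH>0$ is steep. So a component whose general member is not semistable is $\overline T_\tau$ for such a type, and $\tau$ is admissible by Lemma \ref{necessary}.

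Conversely, let $\tau$ be admissible with $MH>0$, and let $Y$ be a component with $\dim Y>d_0+\eps(M)$. A stable sheaf is simple, so it has $\dim\Ext^2(\cE,\cE)=1=p_g$. By (\ref{bounds}), the stack has dimension $d_0$ there. Hence $Y$ contains no stable sheaf and is dominated by a type $\tau'$ with $M'H\ge0$. Lemma \ref{trivialK} gives $\dim Y\le d_0+\eps(M')$. Thus $\eps(M')\ge\eps(M)+1$, that is, $M'^2\ge M^2+4$. Condition (a) gives $\chi(\cO_S(M))\ge-1$, so $\chi(\cO_S(M'))\ge1$. Therefore $M'$ or $-M'$ is effective. As $M'H\ge0$, the class $A'=M'$ is effective in either case. So (\ref{hyp}) holds, and Lemma \ref{sufficient} applies.

All the types occurring in (i), (ii) and (iv) are steep, so the final assertion follows from Lemma \ref{strata}.
\end{proof}

\end{document}
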